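\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\Mk}{\widehat{\mathbb{M}}_k}
\newcommand{\Jhat}{\widehat{\mathbb{J}}_{k,m}^{\sk}}
\newcommand{\Jsk}{\mathrm{J}_{k,m}^{\sk}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Kohnen's limit process as a projection]{Kohnen's limit process as a projection\\ onto theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Raum, and Richter showed that Kohnen's limit process takes harmonic Siegel-Maass forms to harmonic skew-Maass-Jacobi forms. We give a short proof of their theorem, valid for all integral weights. It needs no classification of Fourier coefficients, no Eisenstein series, and no computer algebra. The main point is that Kohnen's limit is, up to a constant, an orthogonal projection onto theta functions, which can be taken at a finite height.
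\end{abstract}

\maketitle

\section{Introduction}

The Fourier-Jacobi coefficients of a holomorphic Siegel modular form of degree $2$ are Jacobi forms \cite{EZ}. For real-analytic forms this fails, because the coefficients depend on one more variable. Write a point of the Siegel upper half space $\HH_2$ as $Z=X+iY=\left(\begin{smallmatrix}\tau&z\\ z&\tau'\end{smallmatrix}\right)$, with $\tau=x+iy$, $z=u+iv$, $\tau'=x'+iy'$, and put $e(w):=e^{2\pi iw}$. A real-analytic Siegel modular form then has an expansion
\begin{equation}\label{FJ}
F(Z)=\sum_{m\in\Z}\phi_m(\tau,z,y')\,e(mx').
\end{equation}
For $m>0$, Kohnen \cite{Ko1,Ko2} removes $y'$ by forming
\[
\mathcal{L}(\phi_m):=\lim_{\delta\to\infty}e^{\frac{\delta}{2}}\,e^{2\pi m\frac{v^2}{y}}\,
\phi_m\Bigl(\tau,z,\frac{\delta}{4\pi m}+\frac{v^2}{y}\Bigr).
\]
From certain Eisenstein series he obtained skew-holomorphic Jacobi forms in the sense of Skoruppa \cite{Sko}, and he asked for a space of Siegel modular forms with this property. Bringmann, Raum, and Richter \cite{BRR} answered the question by means of the space $\Mk$ of harmonic Siegel-Maass forms and an operator $\xi=\xi^{(2)}_{\frac12,k-\frac12}$ on it (see Section~\ref{sec:siegel}). Let $\Jhat$ and $\Jsk$ be the spaces of harmonic skew-Maass-Jacobi forms and of skew-holomorphic Jacobi forms (see Section~\ref{sec:jacobi}). We prove their result in the following form.

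\begin{thm}\label{main}
Let $k\in\Z$ and $m>0$, and let $F\in\Mk$ have the expansion \eqref{FJ}. Then the limit
\[
\phi:=y^{\frac12-k}\,\mathcal{L}\bigl(\det Y^{k-\frac12}\,\phi_m\bigr)
\]
exists and belongs to $\Jhat$. If $\xi F=0$, then $\phi\in\Jsk$.
\end{thm}

Theorem~1 of \cite{BRR} is the first assertion for odd $k<0$ together with the second for odd $k>3$. Its proof starts from Maass' description \cite{Ma1} of the possible Fourier coefficients of $F$, according to the rank and signature of the index. Unwanted solutions are excluded by growth estimates for recursively defined series and generalized hypergeometric functions, partly with computer algebra. The remaining ones are compared with the coefficients of Kohnen's Eisenstein series. Raum and Richter \cite{RR} later extended the limit process to $m\le0$, building on \cite{BRR} for $m>0$.

We work instead with the whole coefficient $\phi_m$. One entry of the matrix differential equation for $F$ contains no derivative in $\tau$ or $\ov\tau$. It couples a Laplacian on the torus $\C/(\Z\tau+\Z)$ to an ordinary differential operator in $t=\det Y/y$. As $t\to\infty$, only the kernel of this Laplacian survives, and the kernel consists of theta functions. This gives a closed formula for $\phi$ (Theorem~\ref{projection}), from which analyticity and growth can be read off. The differential equation for $\phi$ follows because $\det\partial_Z$ commutes with translations. From \cite{BRR} we take only definitions. The outside results that we use are the basic facts on theta functions and on elliptic operators stated in Section~\ref{ssec:theta}.

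Separation of variables of this kind is well known. It appears in the Fourier expansion of automorphic forms on $\mathrm{SU}(2,1)$ (see Bruggeman and Miatello \cite{BM}) and in the extension problem of Frank, Gonz\'alez, Monticelli, and Tan \cite{FGMT}. For $\mathrm{Sp}_2(\mathbb{R})$, the closest analogue is the representation theoretic study of Fourier-Jacobi expansions by Hirano \cite{Hi} and Narita \cite{Na}. Ikeda \cite{Ik} analyzes Fourier-Jacobi coefficients of nonholomorphic Eisenstein series by means of theta functions. Our contribution is to identify Kohnen's limit with a projection and to deduce Theorem~\ref{main} from this.

Section~\ref{sec:siegel} derives the two consequences of harmonicity that we need. Section~\ref{sec:jacobi} collects material on Jacobi forms and theta functions. Section~\ref{sec:limit} computes the limit and proves Theorem~\ref{main}. Throughout, $k$ and $m>0$ are integers, and
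\[
\beta:=k-\tfrac12,\qquad \kappa:=4\pi m,\qquad t:=\frac{\det Y}{y}=y'-\frac{v^2}{y},\qquad E:=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]

\section{Differential operators for Siegel modular forms}\label{sec:siegel}

\subsection{Siegel-Maass forms}
Let $\partial_{jl}$ and $\ov\partial_{jl}$ be the entries of
\[
\partial_Z:=\begin{pmatrix}\partial_\tau&\frac12\partial_z\\ \frac12\partial_z&\partial_{\tau'}\end{pmatrix}
\qquad\text{and}\qquad
\partial_{\ov Z}:=\begin{pmatrix}\partial_{\ov\tau}&\frac12\partial_{\ov z}\\ \frac12\partial_{\ov z}&\partial_{\ov{\tau'}}\end{pmatrix},
\]
and put $W:=Z-\ov Z=2iY$. Maass' matrix-valued Laplace operator of type $(\frac12,\beta)$ is
\[
\Omega:=-4Y\,{}^t(Y\partial_{\ov Z})\partial_Z-2i\beta Y\partial_Z+iY\partial_{\ov Z}.
\]
The entries of $W^{-1}\Omega$ are
\begin{equation}\label{entries}
\omega_{jl}=\sum_{a,b}W_{ab}\,\ov\partial_{ja}\partial_{bl}-\beta\,\partial_{jl}+\tfrac12\ov\partial_{jl}.
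\end{equation}

\begin{defn}\label{def:siegel}
The space $\Mk$ consists of the real-analytic functions $F:\HH_2\to\C$ with the following properties.
\begin{enumerate}
\item For every $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\mathrm{Sp}_2(\Z)$,
\[
F\bigl((AZ+B)(CZ+D)^{-1}\bigr)=|\det(CZ+D)|\,\det(C\ov Z+D)^{k-1}F(Z).
\]
\item $\Omega F=0$.
\item For every $\varepsilon>0$ there is an $N\geq0$ such that $F(Z)=O(\tr(Y)^N)$ on the set $Y\ge\varepsilon I_2$.
\end{enumerate}
\end{defn}

In \cite{BRR} the bound in (3) is stated without the restriction $Y\ge\varepsilon I_2$. Our condition is weaker, so Theorem~\ref{main} covers that definition too.

The operator $\xi$ of \cite{BRR} is $\det Y^{k-\frac32}\det(W)\det(\partial_Z)$, that is,
\[
\xi=-4\det Y^{\beta}\,\cD,\qquad\text{where}\quad \cD:=\det\partial_Z=\partial_\tau\partial_{\tau'}-\tfrac14\partial_z^2.
\]
The next lemma underlies the duality between the weights $k$ and $3-k$ described there. We include a direct proof.

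\begin{lemma}\label{xi}
If $\Omega F=0$, then $\xi F$ is holomorphic.
\end{lemma}

\begin{proof}
Let $\partial^*_{ln}$ be the entries of the adjugate matrix $\tr(\partial_Z)I_2-\partial_Z$, so that $\sum_l\partial_{bl}\partial^*_{ln}=\delta_{bn}\cD$. Since $\partial^*_{ln}W_{ab}=\delta_{ln}\delta_{ab}-\frac12(\delta_{la}\delta_{nb}+\delta_{lb}\delta_{na})$, we have
\[
\sum_{b,l}(\partial^*_{ln}W_{ab})\,\partial_{bl}=\tfrac12\partial_{an}-\tfrac12\delta_{an}\tr(\partial_Z)=-\tfrac12\partial^*_{an}.
\]
In $\sum_l\partial^*_{ln}\,\omega_{jl}F$, the terms in which $W$ is differentiated therefore cancel those coming from the last summand of \eqref{entries}. What remains is
\[
0=\sum_a W_{an}\,\ov\partial_{ja}\cD F-\beta\,\delta_{jn}\cD F.
\]
Thus $\partial_{\ov Z}\cD F=\beta W^{-1}\cD F$. As $\partial_{\ov Z}\det Y^\beta=-\beta W^{-1}\det Y^\beta$, the claim follows.
\end{proof}

\subsection{Fourier-Jacobi expansions}
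Fix $F\in\Mk$. Using $(\tau,z,x',t)$ as coordinates on $\HH_2$, we define $F_m$ and a real-analytic function $f$ on $\HH\times\C\times(0,\infty)$ by
\[
F_m(Z):=\int_0^1F(Z+sE)\,e(-ms)\,ds=\phi_m(\tau,z,y')\,e(mx')=f(\tau,z,t)\,e(m\tau').
\]
Then $f=e^{2\pi my'}\phi_m$. Putting $\delta=\kappa t$, we see that the limit in Theorem~\ref{main} is
\begin{equation}\label{limit}
\phi(\tau,z)=\lim_{t\to\infty}t^\beta f(\tau,z,t).
\end{equation}
Both $\Omega$ and $\xi$ commute with translations in $x'$. Hence $\Omega F_m=0$, and by Lemma~\ref{xi} there is a holomorphic function $\psi_m$ on $\HH\times\C$ with
\begin{equation}\label{psi}
\xi F_m=\psi_m(\tau,z)\,e(m\tau').
\end{equation}
If $\xi F=0$, then $\psi_m=0$.

\begin{lemma}\label{pde}
With $\Box:=-\kappa^{-1}(y\partial_z+i\kappa v)\,\partial_{\ov z}$, we have
\[
(t\partial_t+\beta)(\partial_t-\kappa)f=\kappa\,\Box f.
\]
\end{lemma}

\begin{proof}
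In the coordinates $(\tau,z,\tau')$, formula \eqref{entries} and $\partial_zv=-\frac i2$ give
\begin{align*}
2i\,\omega_{22}
&=-y\partial_z\partial_{\ov z}-2v\bigl(\partial_{\ov z}\partial_{\tau'}+\partial_z\partial_{\ov{\tau'}}\bigr)-4y'\partial_{\tau'}\partial_{\ov{\tau'}}-2i\beta\partial_{\tau'}+i\partial_{\ov{\tau'}}\\
&=-\bigl(y\partial_z+2v\partial_{\tau'}\bigr)\bigl(\partial_{\ov z}+\tfrac{2v}{y}\partial_{\ov{\tau'}}\bigr)-\bigl(4t\partial_{\ov{\tau'}}+2i\beta\bigr)\partial_{\tau'}.
\end{align*}
The two vector fields in the first product annihilate $t$. On functions of the form $f(\tau,z,t)e(m\tau')$ they therefore act through $f$ as $y\partial_z+i\kappa v$ and $\partial_{\ov z}$. Likewise, $\partial_{\tau'}$ and $\partial_{\ov{\tau'}}$ act as $-\frac i2(\partial_t-\kappa)$ and $\frac i2\partial_t$. So the asserted equation is $\omega_{22}F_m=0$.
\end{proof}

\section{Harmonic skew-Maass-Jacobi forms}\label{sec:jacobi}

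\subsection{Definitions}
A function $\phi$ on $\HH\times\C$ is invariant under the skew action of weight $k$ and index $m$ of the Jacobi group if
\begin{align}
\phi\Bigl(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\Bigr)&=|c\tau+d|\,(c\ov\tau+d)^{k-1}\,e\Bigl(\frac{mcz^2}{c\tau+d}\Bigr)\phi(\tau,z),\label{modular}\\
\phi(\tau,z+\lambda\tau+\nu)&=e\bigl(-m(\lambda^2\tau+2\lambda z)\bigr)\,\phi(\tau,z)\label{elliptic}
\end{align}
for all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ and $\lambda,\nu\in\Z$. Let $L_m:=8\pi im\,\partial_\tau-\partial_z^2$ be the heat operator. On functions that are holomorphic in $z$, the Casimir operator $\mathcal{C}^{\sk}_{k,m}$ of \cite{BRR} reduces to its first two terms,
\[
-2(\tau-\ov\tau)^2\partial_{\ov\tau}L_m+(2k-1)(\tau-\ov\tau)L_m=8y^{2-\beta}\,\partial_{\ov\tau}\,y^\beta L_m.
\]
The definitions of \cite{BRR} thus read as follows.

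\begin{defn}\label{def:jacobi}
The space $\Jhat$ consists of the real-analytic functions $\phi:\HH\times\C\to\C$ that are holomorphic in $z$ and have the following properties.
\begin{enumerate}
\item The transformation laws \eqref{modular} and \eqref{elliptic} hold.
\item $\partial_{\ov\tau}(y^\beta L_m\phi)=0$.
\item For some $a>0$, $\phi(\tau,z)=O(e^{ay}e^{2\pi mv^2/y})$ as $y\to\infty$.
\end{enumerate}
The subspace $\Jsk$ consists of those $\phi$ with an expansion
\begin{equation}\label{skew}
\phi(\tau,z)=\sum_{\substack{n,r\in\Z\\ D:=r^2-4mn\ge0}}c(n,r)\,e^{-\frac{\pi Dy}{m}}\,e(n\tau+rz).
\end{equation}
\end{defn}

\subsection{Theta functions}\label{ssec:theta}
Fix $\tau$, and let $\cS_\tau$ be the space of smooth functions of $z\in\C$ that satisfy \eqref{elliptic}. For $g\in\cS_\tau$, the function $|g|e^{-\kappa v^2/2y}$ is periodic under $\Z\tau+\Z$. So $\cS_\tau$ is the space of smooth sections of a Hermitian line bundle on the torus $\C/(\Z\tau+\Z)$. Set
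\[
\langle g,h\rangle:=\int_{\C/(\Z\tau+\Z)}g\,\ov h\,e^{-\kappa v^2/y}\,\frac{du\,dv}{y},
\qquad
\|g\|_\infty:=\sup_z|g(z)|\,e^{-\kappa v^2/2y},
\]
and $\|g\|:=\langle g,g\rangle^{1/2}\le\|g\|_\infty$. Both factors of $\Box$ preserve $\cS_\tau$. Since
$\Box=-\frac y\kappa\,e^{\kappa v^2/y}\,\partial_z\,e^{-\kappa v^2/y}\,\partial_{\ov z}$, integration by parts gives
\[
\langle\Box g,h\rangle=\tfrac y\kappa\,\langle\partial_{\ov z}g,\partial_{\ov z}h\rangle.
\]
Hence $\Box$ is a symmetric, nonnegative, elliptic operator of order two, and its kernel is the space of holomorphic elements of $\cS_\tau$. We use two standard facts.

First, a symmetric elliptic operator of order two on a Hermitian line bundle over a closed surface has an orthonormal basis of smooth eigensections. Moreover, its graph norm dominates the Sobolev norm of order two, and hence the supremum norm (see \cite[Chapter~III, \S\S2 and 5]{LM}). Thus there are an orthonormal basis $g_j\in\cS_\tau$ with $\Box g_j=\mu_jg_j$, $\mu_j\ge0$, and a constant $C_\tau$ such that for all $g\in\cS_\tau$,
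\begin{equation}\label{sobolev}
\|g\|_\infty^2\le C_\tau\bigl(\|g\|^2+\|\Box g\|^2\bigr)=C_\tau\sum_j(1+\mu_j^2)\,|\langle g,g_j\rangle|^2<\infty.
\end{equation}

Second, the holomorphic elements of $\cS_\tau$ have the orthogonal basis
\[
\theta_r(\tau,z):=\sum_{n\equiv r\ (2m)}e\Bigl(\frac{n^2\tau}{4m}+nz\Bigr),\qquad r\in\Z/2m\Z,
\]
and $\|\theta_r\|^2=(4my)^{-1/2}$ (see \cite[\S5]{EZ}). The orthogonal projection onto $\ker\Box$ is therefore
\begin{equation}\label{Pi}
\Pi g=\sqrt{4my}\,\sum_r\langle g,\theta_r\rangle\,\theta_r.
\end{equation}
From the series we read off that $L_m\theta_r=0$, and that for $y\ge1$,
\begin{equation}\label{thetabound}
\|\theta_r\|_\infty\le\sup_{p\in\mathbb{R}}\,\sum_{n\in\Z}e^{-2\pi my(p+n)^2}=O(1).
\end{equation}

\section{Kohnen's limit process}\label{sec:limit}

We first solve the equation of Lemma~\ref{pde} on an eigenspace of $\Box$. It is then a form of Kummer's equation, and we use the classical Laplace integral for its solution. For $\mu\ge0$ and $t>0$, set
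\[
w_\mu(t):=t\int_0^\infty e^{-ts}\Bigl(\frac{s}{s+\kappa}\Bigr)^{\mu}\Bigl(\frac{\kappa}{s+\kappa}\Bigr)^{\beta}ds>0.
\]

\begin{lemma}\label{ode}
Let $\mu\ge0$.
\begin{enumerate}
\item[(a)] As $t\to\infty$, $w_\mu(t)\sim\Gamma(\mu+1)(\kappa t)^{-\mu}$. In particular, $w_\mu(t)$ tends to $1$ if $\mu=0$ and to $0$ if $\mu>0$.
\item[(b)] There is a constant $B$, independent of $\mu$, such that $w_\mu(t)\le B\,w_\mu(1)$ for all $t\ge1$.
\item[(c)] If $(t\partial_t+\beta)(\partial_t-\kappa)a=\kappa\mu\,a$, and if $a(t)=O(t^Ne^{\kappa t/2})$ as $t\to\infty$ for some $N$, then $t^\beta a(t)$ is a constant multiple of $w_\mu(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Rescaling $s$ gives $(\kappa t)^\mu w_\mu(t)=\int_0^\infty e^{-s}s^\mu\bigl(1+\frac{s}{\kappa t}\bigr)^{-\mu-\beta}ds$. Now apply dominated convergence.

(b) Let $\sigma_t$ be the probability measure on $(0,\infty)$ proportional to $e^{-ts}(s+\kappa)^{-\beta}ds$, and let $\chi(s):=\bigl(\frac{s}{s+\kappa}\bigr)^\mu$. Then $w_\mu/w_0=\int\chi\,d\sigma_t$. Since $\chi$ is nondecreasing,
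\[
\Bigl(\frac{w_\mu}{w_0}\Bigr)'=-\frac12\iint(s-s')\bigl(\chi(s)-\chi(s')\bigr)\,d\sigma_t(s)\,d\sigma_t(s')\le0.
\]
For $t\ge1$ we obtain $w_\mu(t)/w_\mu(1)\le w_0(t)/w_0(1)$, which is bounded by (a).

(c) For $a=t^{1-\beta}\eta$ the equation becomes
\[
t\eta''+(2-\beta-\kappa t)\,\eta'-\kappa(1+\mu)\,\eta=0.
\]
If $\eta=w_\mu/t$, the left side equals $-\kappa^\beta\int_0^\infty\partial_s\bigl(e^{-ts}s^{\mu+1}(s+\kappa)^{1-\mu-\beta}\bigr)ds=0$. So $t^{-\beta}w_\mu$ is a solution. Its Wronskian with any solution $a$ is $Ct^{-\beta}e^{\kappa t}$ for some constant $C$, whence
\[
\bigl(t^\beta a/w_\mu\bigr)'=C\,t^\beta e^{\kappa t}\,w_\mu^{-2}.
\]
If $C\ne0$, then (a) shows that $|a(t)|\ge e^{3\kappa t/4}$ for large $t$, contrary to the assumption.
\end{proof}

We can now evaluate the limit \eqref{limit}.

\begin{thm}\label{projection}
Let $F\in\Mk$. For each $t$, the function $f(\,\cdot\,,\,\cdot\,,t)$ satisfies \eqref{modular} and \eqref{elliptic}. For each $\tau$, the functions $\Phi_t:=t^\beta f(\tau,\,\cdot\,,t)\in\cS_\tau$ converge with respect to $\|\cdot\|_\infty$, as $t\to\infty$, to
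\begin{equation}\label{formula}
\phi(\tau,\,\cdot\,)=\frac{1}{w_0(1)}\,\Pi f(\tau,\,\cdot\,,1).
\end{equation}
Moreover, $\|\Phi_t\|\le B\,\|\Phi_1\|$ for $t\ge1$.
\end{thm}

\begin{proof}
The usual embedding of the Jacobi group into $\mathrm{Sp}_2(\Z)$ provides elements that send $(\tau,z,\tau')$ to
\[
\Bigl(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d},\tau'-\frac{cz^2}{c\tau+d}\Bigr)
\quad\text{and}\quad
\bigl(\tau,\,z+\lambda\tau+\nu,\,\tau'+\lambda^2\tau+2\lambda z\bigr),
\]
with $\det(CZ+D)=c\tau+d$ and $1$, respectively. They commute with translations in $x'$, so $F_m$ transforms under them as $F$ does. They fix $t$, because they multiply $\det Y$ and $y$ by the same factor. This proves the first claim.

Next let $y\ge y_0>0$, $t\ge1$, and $0\le v\le y$. The quadratic form of $Y$ is $y(p+\frac vyq)^2+tq^2$, so $Y\ge\frac13\min(y_0,1)I_2$. Also $\tr Y\le2y+t$. Since $|f|e^{-\kappa v^2/2y}=e^{\kappa t/2}|F_m|$, Definition~\ref{def:siegel}\,(3) yields
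\begin{equation}\label{growth}
\|f(\tau,\,\cdot\,,t)\|_\infty=O\bigl((y+t)^Ne^{\kappa t/2}\bigr)\qquad(y\ge y_0,\ t\ge1).
\end{equation}

Now fix $\tau$. By Lemma~\ref{pde}, the symmetry of $\Box$, and \eqref{growth}, the function $a(t):=\langle f(\tau,\,\cdot\,,t),g_j\rangle$ satisfies the hypotheses of Lemma~\ref{ode}\,(c) with $\mu=\mu_j$. Hence
\[
\langle\Phi_t,g_j\rangle=\frac{w_{\mu_j}(t)}{w_{\mu_j}(1)}\,\langle\Phi_1,g_j\rangle.
\]
For $t\ge1$ the quotient lies in $[0,B]$, which gives $\|\Phi_t\|\le B\|\Phi_1\|$. As $t\to\infty$, it tends to $1/w_0(1)$ if $\mu_j=0$ and to $0$ otherwise. Apply \eqref{sobolev} to $g=\Phi_t-\Pi\Phi_1/w_0(1)$. Each term of the series tends to $0$ and is at most $B^2(1+\mu_j^2)|\langle\Phi_1,g_j\rangle|^2$. These bounds are summable by \eqref{sobolev} for $\Phi_1$. Dominated convergence gives $\|g\|_\infty\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
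By Theorem~\ref{projection}, the limit $\phi$ exists and satisfies \eqref{modular} and \eqref{elliptic}. Inserting \eqref{Pi} into \eqref{formula} and writing $z=p\tau+q$, we find that $\phi=\sum_rh_r(\tau)\,\theta_r(\tau,z)$ with
\[
h_r(\tau)=\frac{\sqrt{4my}}{w_0(1)}\int_0^1\!\!\int_0^1f(\tau,p\tau+q,1)\,\ov{\theta_r(\tau,p\tau+q)}\;e^{-\kappa p^2y}\,dp\,dq.
\]
Thus $\phi$ is real-analytic, and it is holomorphic in $z$. By \eqref{thetabound} and \eqref{growth}, the $h_r$ grow at most polynomially as $y\to\infty$, uniformly in $x$. Using \eqref{thetabound} once more, we obtain condition (3) of Definition~\ref{def:jacobi}.

To prove condition (2), consider for $s\ge1$ the translates
\[
G_s(Z):=s^\beta e^{2\pi ms}F_m(Z+isE)=s^\beta f(\tau,z,t+s)\,e(m\tau').
\]
By Theorem~\ref{projection}, the norm $\|s^\beta f(\tau,\,\cdot\,,t+s)-\phi(\tau,\,\cdot\,)\|$ tends to $0$ as $s\to\infty$. It is bounded uniformly for $s\ge1$ and $(\tau,t)$ in a compact set. For such $\tau$, a compact set of values of $z$ is covered by boundedly many period parallelograms. Dominated convergence therefore shows that $G_s\to\phi\,e(m\tau')$ in $L^2_{\mathrm{loc}}(\HH_2)$, and so in the sense of distributions. Consequently, in that sense,
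\[
\cD G_s\longrightarrow\cD\bigl(\phi\,e(m\tau')\bigr)=\tfrac14(L_m\phi)\,e(m\tau').
\]
On the other hand, $\cD$ has constant coefficients and $\det(Y+sE)=y(t+s)$. So \eqref{psi} gives
\[
\cD G_s=-\tfrac14\Bigl(\frac{s}{y(t+s)}\Bigr)^{\beta}\psi_m\,e(m\tau')\longrightarrow-\tfrac14\,y^{-\beta}\psi_m\,e(m\tau')
\]
locally uniformly. Both limits are smooth functions, and comparing them yields
\begin{equation}\label{heat}
y^\beta L_m\phi=-\psi_m.
\end{equation}
The right side is holomorphic. This proves (2), and hence $\phi\in\Jhat$.

Finally, suppose that $\xi F=0$. Then \eqref{heat} gives $0=L_m\phi=8\pi im\sum_r(\partial_\tau h_r)\,\theta_r$, so each $h_r$ is antiholomorphic. From $\phi(\tau+1,z)=\phi(\tau,z)$ we get $h_r(\tau+1)=e\bigl(-\frac{r^2}{4m}\bigr)h_r(\tau)$, and therefore
\[
h_r(\tau)=\sum_{D\equiv r^2\ (4m)}c_r(D)\,e\Bigl(-\frac{D\ov\tau}{4m}\Bigr).
\]
Polynomial growth forces $c_r(D)=0$ for $D<0$. For $D=r^2-4mn$ we have $e\bigl(\frac{r^2\tau-D\ov\tau}{4m}\bigr)=e^{-\pi Dy/m}e(n\tau)$. Hence $\sum_rh_r\theta_r$ has the form \eqref{skew}, and $\phi\in\Jsk$.
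\end{proof}

\begin{remark}
Identity \eqref{heat} says that the limit process intertwines $\xi$ with $y^{k-\frac12}L_m$, up to sign. The latter is $4\pi m$ times the operator $\xi^{\sk}_{k,m}$ of \cite{BRR}.
\end{remark}

\end{document}
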